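\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal exponents in the two-pattern theorem, and ratio limit
theorems, for non-critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study site percolation on $\Z^d$, $d\geq2$, conditioned on the cluster of
the origin having $n$ sites. Van der Hofstad and Kager proved that the numbers
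of occurrences of two patterns on this cluster are nearly proportional. We
find the optimal exponent of the error for every $p\neq p_c$. The error has
Gaussian tails beyond $n^{1-1/d}$ when $p>p_c$, and beyond $\sqrt{n\log n}$
when $p<p_c$. For $p>p_c$ we show that the ratio of the probabilities of
cluster sizes $n+1$ and $n$ is $1+O(n^{-1/d})$. This order is best possible,
and improves on the earlier bound $o(n^{-1/(2d)})$. The proof changes the size
of a finite cluster by replacing a slab of the lattice with a thicker or a
thinner one. We also prove the conjectured law of large numbers for patterns
in the supercritical phase.
\end{abstract}

\section{Introduction and main results}

Let each site of $\Z^d$, $d\geq2$, be occupied with probability $p\in(0,1)$
and vacant otherwise, independently of the other sites. We write $\omega$ for
the configuration, $\Prob$ for its law, $C$ for the occupied nearest-neighbour
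cluster of the origin, $\theta=\Prob(|C|=\infty)$, and $p_c$ for the critical
point. Our subject is the sequence $c_n=\Prob(|C|=n)$, together with the
conditional measures $\Prob_n=\Prob(\,\cdot\mid|C|=n)$ and their expectations
$\E_n$.

We recall what is classically known about $c_n$. Concatenation of clusters
gives \cite{KS78}
\begin{equation}\label{super}
 \frac{c_{n+m}}{n+m}\geq\frac{c_n}{n}\,\frac{c_m}{m}\qquad(n,m\geq1).
\end{equation}
Hence $\mu=\lim c_n^{1/n}$ exists, and $c_n\leq n\mu^n$. For $p<p_c$ one has
$\mu<1$ \cite{AB87,AN84,Men86}. For $p>p_c$ one has $\mu=1$, and there are
constants $\kappa,K>0$ with
\begin{equation}\label{stretched}
 e^{-Kn^{1-1/d}}\leq c_n\leq e^{-\kappa n^{1-1/d}}\qquad(n\geq1),
\end{equation}
see \cite{ADS80,GM90,KZ90}. Our results are stated in terms of the scale
\begin{equation}
 s_n=\begin{cases}\sqrt{n\log n}&\text{if }p<p_c,\\
 n^{1-1/d}&\text{if }p>p_c.\end{cases}
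\end{equation}

\subsection{Two-pattern theorems}

We use the definitions of van der Hofstad and Kager \cite{HK08}. Fix $r\geq1$
and put $Q=\{0,\dots,r-1\}^d$, $\overline Q=\{-1,\dots,r\}^d$ and
$\partial Q=\overline Q\setminus Q$. Let $V=(r+2)\Z^d+(1,\dots,1)$. The cubes
$x+\overline Q$ with $x\in V$ tile $\Z^d$, and no $x+Q$ with $x\in V$ contains
the origin.

\begin{definition}[Pattern]
A \emph{pattern} is a configuration $P$ on $Q$. It \emph{occurs on $C$ at $x$}
if $\omega(x+\cdot)$ agrees with $P$ on $Q$ and $x+\partial Q\subset C$. The
number of $x\in V$ at which this happens is denoted by $N_P$.
\end{definition}

Let $c_P$ be the number of sites of $Q$ that are joined to $\partial Q$ through
occupied sites of $P$. Let $\Prob(\Box P)$ be the probability that $\omega$
agrees with $P$ on $Q$ and that $\partial Q$ is fully occupied. Set
\begin{equation}
 \gamma_P=\mu^{-c_P}\,\Prob(\Box P),\qquad\gamma_{PP'}=\gamma_P/\gamma_{P'}.
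\end{equation}
The pattern theorem \cite{Madr99,HK08} provides, for each $P$, an $a>0$ such
that
\begin{equation}\label{pattern}
 \Prob_n(N_P\leq an)\leq e^{-an}\qquad\text{for all large }n.
\end{equation}

The two-pattern theorem of \cite{HK08} says that $N_P-\gamma_{PP'}N_{P'}$ is
$o(n)$ under $\Prob_n$. That paper treats a class of Markov random fields, and
asks how far the bound can be lowered. When $c_P=c_{P'}$ it obtains every
exponent above $\frac12$. When $c_P\neq c_{P'}$ it needs stretched exponential
decay of $c_n$. For supercritical percolation it then obtains the exponent
$1-\frac1{2d}$, and $1-\frac1{d+1}$ for one of the two tails. For subcritical
percolation it gives nothing below $o(n)$. Our first theorem determines the
best exponent in both phases.

\begin{theorem}[Two-pattern theorem]\label{thm:two}
Let $p\neq p_c$, let $P$ and $P'$ be distinct patterns, and put
$D=N_P-\gamma_{PP'}N_{P'}$. There are $\kappa,K>0$ such that the following
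hold.
\begin{enumerate}
\item[(i)] For all $n\geq2$ and $t\geq Ks_n$,
\[
 \Prob_n(|D|\geq t)\leq2e^{-\kappa t^2/n}.
\]
\item[(ii)] If $p>p_c$ and $c_P\neq c_{P'}$, then the integers $n$ for which
$\Prob_n(|D|\geq\kappa s_n)\geq\kappa$ form a set of positive lower density.
\end{enumerate}
\end{theorem}

\paragraph{Remark.}
Part (ii) shows that $s_n$ is the optimal scale for $p>p_c$. For $p<p_c$ it is
optimal up to the factor $\sqrt{\log n}$. To see this, take $P,P'$ for which
there is a third pattern $P''$ with $c_{P''}=c_P$. Given $N_P+N_{P''}$ and
$N_{P'}$, the number $N_P$ is binomial under $\Prob_n$, with a fixed success
probability. By \eqref{pattern}, $D$ therefore fluctuates at least on the
scale $\sqrt n$.

\medskip
It is conjectured in \cite{HK08} that each count $N_P$ obeys a law of large
numbers on its own. We confirm this for supercritical percolation.

\begin{theorem}[Law of large numbers for patterns]\label{thm:lln}
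Let $p>p_c$, and put
\[
 \rho=\frac{\Prob(\partial Q\text{ lies in an infinite cluster}\mid
 \partial Q\text{ is occupied})}{\theta\,(r+2)^d}.
\]
Then for every pattern $P$ and every $\epsilon>0$,
\[
 \limsup_{n\to\infty}\big[\Prob_n(|N_P-\rho\gamma_Pn|\geq\epsilon n)
 \big]^{1/n}<1.
\]
\end{theorem}

\subsection{Ratio limit theorems}

The ratio limit theorem states that $c_{n+1}/c_n\to\mu$. Its prototype is
Kesten's theorem for self-avoiding walks \cite{Kest63}, which comes with the
rate $n^{-1/3}$. It was proved for weighted lattice clusters, including
percolation clusters, by Madras \cite{Madr99}, and for Markov random fields in
\cite{HK08}. Madras and Peters \cite{MP26} have recently removed one of the
hypotheses of \cite{Madr99}. Cerf \cite[Theorem~15.8]{Cerf26} gives a
strengthening for percolation that does not assume a stretched exponential
tail, with a view to the critical point. For $p>p_c$, the best bounds that we
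know of are those of \cite{HK08}, namely
\[
 \frac{c_{n+1}}{c_n}=1+o\big(n^{-1/(2d)}\big)\qquad\text{and}\qquad
 \frac{c_{n+1}}{c_n}\geq1-Kn^{-1/(d+1)}.
\]

\begin{theorem}[Ratio limit theorem]\label{thm:ratio}
Let $p\neq p_c$. There are $\kappa,K>0$ such that the following hold.
\begin{enumerate}
\item[(i)] For all $n\geq2$,
\[
 \left|\frac{c_{n+1}}{c_n}-\mu\right|\leq K\,\frac{s_n}{n}=
 \begin{cases}K\sqrt{(\log n)/n}&\text{if }p<p_c,\\
 Kn^{-1/d}&\text{if }p>p_c.\end{cases}
\]
\item[(ii)] If $p>p_c$, then $c_{n+1}/c_n\leq1-\kappa n^{-1/d}$ on a set of
integers $n$ of positive lower density.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For $p\neq p_c$,
\[
 \frac{\Prob(n+1\leq|C|<\infty)}{\Prob(n\leq|C|<\infty)}=\mu+O(s_n/n).
\]
For $p>p_c$, one has $c_{n+m}/c_n\to1$ whenever $m=o(n^{1/d})$, and this fails
for $m=\lfloor xn^{1/d}\rfloor$ with any fixed $x>0$.
\end{corollary}

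The order $n^{-1/d}$ is the one suggested by the Gibbs--Thomson formula (see
e.g.\ \cite{BCK04}). One thinks of $-\log(c_{n+1}/c_n)$ as the chemical
potential of a droplet of radius $n^{1/d}$, and this should be proportional to
the curvature of the droplet. The exponent $1/(d+1)$ above comes from
\eqref{super}, that is, from attaching a second, small droplet. We instead
stretch or compress the droplet that is already there. The Wulff construction
is not used.

\paragraph{Remark.}
Several questions remain. We prove nothing new at $p=p_c$. For $p<p_c$ the
true error in the ratio limit theorem is expected to be of order $1/n$, and we
do not obtain the law of large numbers. For $p>p_c$ we do not show that
$n^{1/d}(1-c_{n+1}/c_n)$ converges, nor that it is positive for all large $n$.
Finally, Sections \ref{sec:sub} and \ref{sec:sup} use independence in an
essential way, so our theorems do not cover the dependent fields of
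\cite{HK08}.

\subsection{Notation and plan of the proofs}

We put
\[
 u_n=c_n\mu^{-n},\qquad f(n)=\log u_n.
\]
The letters $K$ and $\kappa$ denote positive constants that may change from
line to line. They do not depend on $n$, but may depend on $d$, $p$ and the
patterns. Distances and diameters are taken in the supremum norm.

In \cite{HK08} the ratio limit theorem is deduced from the two-pattern
theorem. We argue in the other direction. Section~\ref{sec:exchange} reduces
Theorem~\ref{thm:ratio}(i) to finding a cheap way of making a cluster
substantially larger, and a cheap way of making it substantially smaller.
These are constructed in Section~\ref{sec:sub} for $p<p_c$, and in
Section~\ref{sec:sup}, which is the main part of the paper, for $p>p_c$. The
remaining statements are proved in Section~\ref{sec:two}.

\section{Reduction to growing and shrinking a cluster}\label{sec:exchange}

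We start from the exchange of patterns used in \cite{Kest63,HK08}. Let
$P\neq P'$, and write $\gamma=\gamma_{PP'}$, $\delta=c_{P'}-c_P$ and
\[
 u_n(i,j)=\mu^{-n}\,\Prob(|C|=n,\ N_P=i,\ N_{P'}=j).
\]
The set $\partial Q$ is connected. So if an occurrence of $P$ on $C$ at
$x\in V$ is replaced by $P'$, the cluster is unchanged outside $x+Q$ and its
size changes by $\delta$. The probability is multiplied by
$\Prob(\Box P')/\Prob(\Box P)$. Counting such replacements in both directions
gives $\gamma(j+1)\,u_{n+\delta}(i-1,j+1)=i\,u_n(i,j)$ for $i\geq1$. We
iterate $m$ times and sum over $i$ and $j$, to get
\begin{equation}\label{exchange}
 \E_n\bigg[\prod_{k=0}^{m-1}\frac{(N_P-k)_+}{\gamma(N_{P'}+k+1)}\bigg]
 =\frac{u_{n+m\delta}}{u_n}\;\Prob_{n+m\delta}(N_{P'}\geq m)
\end{equation}
whenever $n+m\delta\geq1$. Note also that $N_P,N_{P'}\leq|C|$.

The first lemma is Kesten's inequality \cite{Kest63,Madr99}. We include its
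short proof.

\begin{lemma}\label{lem:kesten}
There is an $A>0$ such that $f(n+1)-2f(n)+f(n-1)\geq-A/n$ for all $n\geq2$.
\end{lemma}

\begin{proof}
Take $r=1$, with $P$ a vacant site and $P'$ an occupied site, so that
$\delta=1$. Let $\phi_n=u_{n+1}/u_n$ and $X=N_P/(\gamma(N_{P'}+1))$, and let
$G=\{N_P,N_{P'}\geq an\}$ with $a$ as in \eqref{pattern} for both patterns. We
have $X\leq n/\gamma$ always, and $X\geq\kappa$ on $G$. By \eqref{pattern} and
\eqref{exchange} with $m=1$, it follows for large $n$ that $\phi_n\geq\kappa$
and $\E_n[X1_G]\geq(1-1/n)\phi_n$. Now \eqref{exchange} with $m=2$ and the
Cauchy--Schwarz inequality give
\[
 \phi_n\phi_{n+1}\geq\E_n\Big[X\,\frac{N_P-1}{\gamma(N_{P'}+2)}\,1_G\Big]
 \geq\Big(1-\frac Kn\Big)\E_n[X^21_G]\geq\Big(1-\frac Kn\Big)\phi_n^2 .
\]
Taking logarithms proves the lemma for large $n$, and we enlarge $A$ to cover
the remaining values.
\end{proof}

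The next lemma turns coarse comparisons of cluster sizes into a bound on a
single increment of $f$. The exact lengths of the steps need not be known.

\begin{lemma}\label{lem:moves}
Fix $b\geq1$. Let $H>0$ and $1\leq M\leq n/(30b)$. Suppose that for each
integer $k\in[3n/4,5n/4]$ and each choice of sign there is an integer
$m\in[M,bM]$ with
\begin{equation}\label{moves}
 f(k\pm m)\geq f(k)-H .
\end{equation}
Then $|f(n+1)-f(n)|\leq K(H/M+M/n)$, where $K$ depends only on $A$ and $b$.
\end{lemma}

\begin{proof}
Let $k^*$ maximize $f(k)-2H|k-n|/M$ over the integers of $[3n/4,5n/4]$. Put
$J=\lceil bM\rceil$. Then $|k^*-n|\leq J$, since otherwise a step
\eqref{moves} towards $n$ would increase this quantity by at least $H$. By
Lemma~\ref{lem:kesten}, the function
\[
 g(k)=f(k)-f(k^*)+A(k-n)^2/n
\]
is convex on the integers of $[n-3J,n+3J]$. By the choice of $k^*$, it is at
most $S=6HJ/M+9AJ^2/n$ there. Also $g(k^*)\geq0$, and $k^*$ is a convex
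combination of $n$ and an endpoint of the interval, with weight at most $1/3$
on the endpoint. Hence $g(n)\geq-S/2$. Comparing the increment at $n$ with the
chords from $n$ to the two endpoints, we obtain
$|g(n+1)-g(n)|\leq S/(2J)$. This proves the lemma.
\end{proof}

\section{Proof of the subcritical ratio limit theorem}\label{sec:sub}

Let $p<p_c$. We shrink a cluster by cutting a branch from a spanning tree, and
we grow it by attaching a cluster whose size is not too improbable. Both
operations will cost only a power of $n$. Splitting trees in order to obtain
lower bounds goes back to Janse van Rensburg \cite{JvR92} for lattice trees,
and was used by Bui \cite{Bui22} for polyominoes. Here the BK inequality takes
care of the percolation weights.

\begin{proof}[Proof of Theorem~\ref{thm:ratio}(i) for $p<p_c$]
Let $1\leq M\leq k/(4d)$ be integers. If $|C|\geq k$, there is an occupied tree
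with exactly $k$ sites that contains the origin. Root it at a leaf, and take a
site farthest from the root among those with at least $M$ descendants,
counting the site itself. It has at most $2dM$ descendants. So the tree splits
into two disjoint connected sets of sizes $m$ and $k-m$, with
$M\leq m\leq2dM$. One of them contains the origin, and the other contains a
site of $[-k,k]^d$. The BK inequality \cite{BK85} bounds the probability that
two increasing events occur disjointly by the product of their probabilities.
Thus
\[
 c_k\leq2(2k+1)^d\sum_{m=M}^{2dM}\Prob(|C|\geq m)\,\Prob(|C|\geq k-m).
\]
Since $c_{j+1}/c_j\to\mu<1$ \cite{Madr99,HK08}, we have
$\Prob(|C|\geq j)\leq Kc_j$ for all $j\geq1$. Therefore
\begin{equation}\label{split}
 u_k\leq Kk^{d+1}\max_{M\leq m\leq2dM}u_mu_{k-m}.
\end{equation}
As $u_m\leq m$, there is an $m\in[M,2dM]$ with $f(k-m)\geq f(k)-K\log k$. This
is the shrinking step.

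For the growing step, apply \eqref{split} with $k\geq8d$ and
$M=\lfloor k/(4d)\rfloor$. Then $k/(8d)\leq m\leq k/2$, so that
$k^2\leq16d\,m(k-m)$. Hence, if $K_0$ is a large enough constant, the numbers
$y_k=K_0k^{d+1}u_k$ satisfy
\[
 y_k\leq\max_{k/(8d)\leq m\leq k/2}y_my_{k-m}.
\]
We claim that every interval $[N,8dN]$, with $N\geq1$ an integer, contains an
$m$ with $y_m\geq1$. If not, there is an $\epsilon>0$ with
$y_k\leq e^{-\epsilon k}$ on this interval. By induction the same bound holds
for all $k\geq N$, which contradicts $u_k^{1/k}\to1$. For such an $m$,
\eqref{super} gives
\[
 u_{k+m}\geq u_ku_m/m\geq K_0^{-1}m^{-d-2}u_k\qquad\text{for every }k\geq1 .
\]

For large $n$, Lemma~\ref{lem:moves} therefore applies with
$M=\lceil\sqrt{n\log n}\,\rceil$, $b=8d$ and $H=K\log n$. It yields
$|f(n+1)-f(n)|\leq K\sqrt{(\log n)/n}$, as required.
\end{proof}

\section{Proof of the supercritical ratio limit theorem}\label{sec:sup}

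Throughout this section $p>p_c$, the integer $n$ is large, and $L=n^{1/d}$. We
will prove the following.

\begin{proposition}\label{prop:slab}
There are constants $0<a_1<a_2$ and $K$ such that, for all large $n$, every
set of integers $I\subset[n/2,2n]$ and each choice of sign,
\[
 \sum_{j\in I_\pm}c_j\geq e^{-KL^{d-2}}\sum_{k\in I}c_k,
\]
where $I_\pm=\{k\pm m:\ k\in I,\ m\in\Z,\ a_1L^{d-1}\leq m\leq a_2L^{d-1}\}$.
\end{proposition}

The idea is as follows. A finite cluster of size about $n$ is separated from
the rest of the lattice by a defect surface of size $O(L^{d-1})$. A typical
slab of bounded thickness through the cluster holds about $L^{d-1}$ of its
sites, but meets the surface in only $O(L^{d-2})$ places. We replace this slab
by an independent slab of a different thickness. The result is again a
percolation configuration, so we pay only for repairing the surface.

Two points need care, because we cannot afford to lose any logarithmic factor.
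First, the repair must stay within a bounded distance of the surface, although
small defects occur everywhere. Second, we cannot pay for specifying where the
repair took place, so its location must be readable from the outcome.

\subsection{Blocks and exchanged layers}

Let $0<\epsilon<\min(\theta,1-\theta)$ be a small constant depending only on
$d$ and $\theta$; it is fixed in Step~4 of the proof of
Lemma~\ref{lem:surgery}. Let $R$ be a large multiple of $4$, chosen after
$\epsilon$ and independently of $n$. Put $R'=2R$ if the sign in
Proposition~\ref{prop:slab} is $+$, and $R'=R/2$ if it is $-$.

Tile $\Z^d$ by the \emph{blocks} $B_z=Rz+\{0,\dots,R-1\}^d$, $z\in\Z^d$. We
identify a block with its label $z$. Distances between blocks are distances
between labels, and $X[j]$ denotes the set of blocks within distance $j$ of
$X$. Blocks at distance $1$ are \emph{adjacent}, and connectedness of sets of
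blocks refers to this adjacency. \emph{Layer $t$} consists of the blocks with
$z_1=t$.

For each $t\in\Z$, take an independent percolation configuration $\eta^t$ on
$\{0,\dots,R'-1\}\times\Z^{d-1}$. Let $\omega^t$ be obtained from $\omega$ by
cutting out layer $t$ and gluing in $\eta^t$. It lives on a copy of $\Z^d$
tiled by blocks $B^t_z$, where $B^t_z=B_z$ for $z_1\neq t$, and $B_z^t$ is an
$R'\times R\times\dots\times R$ box for $z_1=t$. For $t\neq0$ the origin is
still present, and $\omega^t$ has the same law as $\omega$. We keep the symbols
$\Prob$ and $\Prob_k$ for the law of $\bar\omega=(\omega,(\eta^t)_{t\in\Z})$.
The cluster $C$ always refers to $\omega$.

Call a site \emph{long} in a configuration if an occupied path joins it to a
site at distance $R/4$. Every site of an occupied connected set of diameter at
least $R/2$ is long. A block $z$ is \emph{regular} in a configuration if
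\begin{enumerate}
\item[(a)] the fraction of its sites that are long lies in
$[\theta-\epsilon,\theta+\epsilon]$;
\item[(b)] any two long sites in the blocks $z[1]$ are joined by an occupied
path within the blocks $z[2]$.
\end{enumerate}
It is \emph{good} if it is regular in $\omega$ and in every $\omega^t$, and
\emph{bad} otherwise. Whether $z$ is good depends only on the variables of
$\bar\omega$ in the blocks $z[2]$. In particular, only five values of $t$
matter.

The probability that a block is good tends to $1$ as $R\to\infty$. For (a)
this follows from the ergodic theorem, since the probability that a site is
long and in a finite cluster tends to $0$. For (b) we use the following
standard consequence of \cite{GM90}, see \cite{Pisz96,PP96}. For $p>p_c$ and
fixed $\xi\in(0,1)$, with probability tending to $1$, the configuration
restricted to a cube of side $R$ has exactly one cluster of diameter at least
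$\xi R$. Covering the box $z[2]$ by a bounded number of overlapping cubes
gives (b).

Let $\cA$ be the set of bad blocks. Since the dependence has bounded range,
there are numbers $q_R\to0$ such that
\begin{equation}\label{sparse}
 \Prob(X\subset\cA[12])\leq q_R^{|X|}\qquad\text{for every finite set $X$ of
 blocks.}
\end{equation}
We also fix $\tau=\tau(d)$ such that a given block belongs to at most $\tau^j$
connected sets of $j$ blocks.

Put $\ell=\lceil\log^2n\rceil$. For a set $X$ of blocks, let $\cL(X)$ be the
union of its components of diameter at least $\ell$. The operation $\cL$ is
increasing. Define
\[
 \cB=\cL(\cA),\qquad\cB^+=\cL(\cA[12]),\qquad\Lambda=[-3n,3n]^d\cap\Z^d,
\]
where $\Lambda$ is regarded as a set of blocks.

The \emph{filling} of a finite connected set of blocks is the complement of
the infinite component of its complement. The blocks outside the filling that
are adjacent to it form its \emph{boundary}. They are adjacent to the original
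set, and they form a connected set \cite{Tim13}. An \emph{island} is a maximal
set among the fillings of the components of $\cA$ of diameter less than
$\ell$.

Islands have diameter less than $\ell$, so they do not meet $\cB$. The boundary
of an island consists of good blocks, and it meets no other island. Indeed, if
one of its blocks lay in a hole of another bad component, the whole island
would lie in that hole. It follows that distinct islands are disjoint. We call
the blocks that lie neither in $\cB$ nor in an island \emph{sea blocks}. Thus
sea blocks are good, and \emph{the boundary of each island is a connected set
of sea blocks}.

Now suppose that $n/2\leq|C|\leq2n$. Then $\diam C$ is much larger than
$R\ell$, and all sites of $C$ are long in $\omega$. Let $T$ consist of the sea
blocks that meet $C$, together with the islands whose boundary contains such a
block. If a sea block meets $C$, then by (b) all sites that are long in
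$\omega$ in it, or in an adjacent block, belong to $C$. By (a), every adjacent
sea block then meets $C$. Moreover, if $C$ meets an island, it also meets its
boundary. We conclude that:
\begin{enumerate}
\item[(T1)] $T$ is a union of components of $\Z^d\setminus\cB$, and
$T[10]\subset\Lambda$;
\item[(T2)] every block that meets $C$ lies in $T\cup(\cB\cap\Lambda)$;
\item[(T3)] in a sea block of $T$, the sites of $C$ are exactly the sites that
are long in $\omega$.
\end{enumerate}

\subsection{Choice of a layer}

\begin{lemma}\label{lem:typical}
If $R$ is large enough, there is a constant $K_1$ such that, for all large $n$
and all $k\in[n/2,2n]$, the inequalities
\begin{equation}\label{typical}
 |\cB^+\cap\Lambda|\leq K_1L^{d-1},\qquad
 \sum_{\text{islands }J\subset T}|J|\,(\diam J+11)\leq\tfrac14\epsilon|T|
\end{equation}
hold with $\Prob_k$-probability at least $\frac12$.
\end{lemma}

\begin{proof}
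If $|\cB^+\cap\Lambda|\geq s$, then $\cA[12]$ contains a family of disjoint
finite connected sets, each meeting $\Lambda$ and having at least $\ell$
blocks, of total size at least $s$. Take $R$ so large that
$e\tau q_R\leq\frac12$. By \eqref{sparse}, for large $n$,
\[
 \Prob(|\cB^+\cap\Lambda|\geq s)\leq
 e^{-s}\exp\Big(|\Lambda|\sum_{j\geq\ell}(e\tau q_R)^j\Big)\leq2e^{-s}.
\]
By \eqref{stretched}, this is at most $c_k/4$ when $s=K_1L^{d-1}$ with $K_1$
large.

Let $\psi(z)=(\Delta+11)^{d+1}$ if $z$ lies in a component of $\cA$ of diameter
$\Delta<\ell$, and $\psi(z)=0$ otherwise. The sum in \eqref{typical} is at most
$\sum_{z\in T}\psi(z)$. For $R$ large we have, uniformly in $n$,
\[
 \E\psi(z)\leq\sum_{j\geq1}(j+10)^{d+1}(\tau q_R)^j\leq\epsilon/8 .
\]
The variables $\psi(z)$ are bounded by $(\ell+10)^{d+1}$, and they split into
$(2\ell+5)^d$ classes of independent variables. Hoeffding's inequality for
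such families \cite{Jan04} gives, for each fixed finite set $X$,
\begin{equation}\label{hoeffding}
 \Prob\Big(\sum_{z\in X}\psi(z)>\tfrac14\epsilon|X|\Big)\leq
 \exp\big(-\kappa|X|/\ell^{3d+2}\big).
\end{equation}
Suppose that $|C|=k$ and that the first inequality in \eqref{typical} holds.
Then (T2) implies
\begin{equation}\label{Tlarge}
 |T|\geq n/(4R^d).
\end{equation}
By (T1), at most $2dK_1L^{d-1}$ nearest-neighbour edges leave $T$. A finite set
is determined by the edges that leave it, so $T$ belongs to a deterministic
family of at most $\exp(KL^{d-1}\log n)$ sets satisfying \eqref{Tlarge}. The
sum of \eqref{hoeffding} over this family is at most
$\exp(-\kappa n/\ell^{3d+2})$, which is less than $c_k/4$ for large $n$.
\end{proof}

From now on $R$ is fixed. Let $A_t$ be the number of blocks of $T$ in layer
$t$. Let $b_t$ be the number of blocks of $\cB^+\cap\Lambda$ in the layers
$t-12,\dots,t+12$. Let $i_t$ be the total number of blocks in those islands of
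$T$ that meet one of the layers $t-5,\dots,t+5$. For a constant $K_2$, we say
that $t$ is \emph{usable} if \eqref{typical} holds and
\[
 |t|>\ell+5,\qquad A_t>0,\qquad i_t\leq\epsilon A_t,\qquad b_t\leq K_2A_t/L .
\]

\begin{lemma}\label{lem:usable}
Let $K_2$ be large enough. If $n/2\leq|C|\leq2n$ and \eqref{typical} holds,
then at least $\kappa L$ values of $t$ are usable. Each of them satisfies
\begin{equation}\label{usable}
 |t|\leq KL^{d-1},\qquad\kappa L^{d-1}\leq A_t\leq KL^{d-1},\qquad
 b_t\leq KL^{d-2}.
\end{equation}
\end{lemma}

\begin{proof}
By (T1), every line of blocks in the first coordinate direction that meets $T$
also meets $\cB\cap\Lambda$. Hence $A_t\leq K_1L^{d-1}$ for all $t$. Further,
\[
 \sum_tA_t=|T|,\qquad\sum_ti_t\leq\tfrac14\epsilon|T|,\qquad
 \sum_tb_t\leq25K_1L^{d-1}.
\]
So the $t$ with $i_t>\epsilon A_t$ contribute at most $|T|/4$ to $\sum_tA_t$.
By \eqref{Tlarge}, the same is true of the $t$ with $b_t>K_2A_t/L$ when $K_2$
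is large, and of the $t$ with $|t|\leq\ell+5$ when $n$ is large. The usable $t$
thus contribute at least $|T|/4$, and there are at least $\kappa L$ of them.

The isoperimetric inequality in $\Z^{d-1}$, applied within layer $t$, gives
$b_t\geq\kappa A_t^{(d-2)/(d-1)}$ whenever $A_t>0$. For usable $t$ this forces
$A_t\geq\kappa L^{d-1}$. The bound on $b_t$ follows from the upper bound on
$A_t$. Finally, by (T1) and (T2), every layer that meets $C$ meets
$\cB\cap\Lambda$. These layers form an interval containing $0$, and $T$ lies
within distance $\ell$ of them. Hence $|t|\leq K_1L^{d-1}+\ell$.
\end{proof}

\subsection{Repairing the cluster}

Fix a usable $t$, and call $|z_1-t|$ the \emph{height} of the block $z$. The
repair takes place around the set
\[
 U=\{z\in(\cB\cap\Lambda)[4]:\ z\text{ has height at most }4\}.
\]

\begin{lemma}\label{lem:surgery}
By occupying all sites in the blocks of $U$, and vacating some sites in the
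blocks of $U[2]\setminus U$, one can turn $\omega^t$ into a configuration in
which the cluster $C'$ of the origin satisfies
\[
 \tfrac14\theta R^dA_t\leq\pm(|C'|-|C|)\leq2R^dA_t .
\]
\end{lemma}

\begin{proof}
Let $\omega^+$ be $\omega^t$ with all sites in the blocks of $U$ occupied. Let
$W$ consist of the sites in the blocks $B^t_z$ with $z\in T\cup U$, and of the
sites of $C$ outside layer $t$. The components of the set of sites of $W$ that
are occupied in $\omega^+$ will be called \emph{classes}. Let $C'$ be the class
of the origin.

Let $Z$ consist of the blocks of height at most $5$, and of the islands of $T$
that contain such a block. The origin is not in a block of $Z$, because
$|t|>\ell+5$. In Steps 1 and 2 we show that $C'$ and $C$ agree outside $Z$. In
Step~3 we isolate $C'$, and in Step~4 we count its sites.

\medskip\noindent\emph{Step 1: $C'$ contains the sites of $C$ outside $Z$, and
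all sites in sea blocks of $T$ that are long in $\omega^t$.}

Let $z$ be a sea block of $T$. We claim that the sites of $z[1]$ that are long
in $\omega^t$ lie in a single class. By (a) and (b), each of them is joined to
a long site of $B_z^t$ by an $\omega^t$-occupied path within $z[2]$. It is
enough to see that such a path lies in $W$. If $z$ has height at least $3$,
then $\omega^t=\omega$ on $z[2]$, and the path lies in $C$ by (T3). If $z$ has
height at most $2$, then either $z[2]$ avoids $\cB$ and lies in $T$, or it
meets $\cB\cap\Lambda$ and lies in $U$. This proves the claim. Denote the class
by $\Gamma_z$. Adjacent sea blocks of $T$ have the same class $\Gamma_z$, and
so $\Gamma_z$ is constant on the boundary of each island of $T$.

To each site $x\in C$ whose block $z$ is not in an island we assign a class
$\pi(x)$:
\begin{itemize}
\item if $z$ is a sea block, then $\pi(x)=\Gamma_z$;
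\item if $z\in\cB\cap U$, then $\pi(x)$ is the class that contains $B^t_z$;
\item if $z\in\cB\setminus U$, so that $z$ has height at least $5$, then
$\pi(x)$ is the class of $x$.
\end{itemize}
In all cases, $\pi(x)$ contains $B_z^t$ if $z\in U$. Also, $\pi(x)$ contains
$x$ if $z$ has height at least $2$, because $x$ is then long in $\omega^t$ as
well as in $\omega$.

Let $x,x'\in C$ be neighbours outside the islands. If both lie in sea blocks,
then $\pi(x)=\pi(x')$ by the above. Otherwise one of the two blocks is in
$\cB\cap\Lambda$. If both blocks have height at most $4$, they both lie in $U$
and are equal or share a face, so again $\pi(x)=\pi(x')$. If not, both have
height at least $4$. Then $x\in\pi(x)$ and $x'\in\pi(x')$, and these classes
are equal because $x$ and $x'$ are neighbours. Finally, a path in $C$ that
passes through an island enters and leaves through its boundary, on which
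$\Gamma_z$ is constant. Since $C$ is connected, $\pi$ is constant. Let $\Gamma$
be its value.

Every sea block $z$ of $T$ meets $C$, so $\Gamma_z=\Gamma$. Let $x\in C$ lie
outside $Z$. If $x$ is not in an island, then $x\in\pi(x)=\Gamma$. If it is,
this island consists of blocks of height at least $6$. Following $C$ from $x$
to the first site outside the island, we again find $x\in\Gamma$. This applies
to the origin, so $\Gamma=C'$.

\medskip\noindent\emph{Step 2: every site of $C'$ outside $Z$ belongs to $C$.}

Suppose that $x\in C'\setminus C$ lies outside $Z$. Follow a path in $C'$ from
$x$ to the origin for as long as it stays in blocks of height at least $5$.
This initial piece is occupied in $\omega$. It therefore avoids $C$, and does
not reach the origin. So it crosses a whole layer of height $5$, and all its
sites are long in $\omega$. It lies in $W$ but avoids $C$ and $U$, so it lies in
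blocks of $T$. By (T3) it meets no sea block. Hence it lies within one island
of $T$, and this island contains a block of height $5$. Thus $x$ lies in $Z$, a
contradiction.

\medskip\noindent\emph{Step 3: every site outside $C'$ that is occupied in
$\omega^+$ and has a neighbour in $C'$ lies in $U[2]\setminus U$.}

Let $x'$ be such a site, with neighbour $x\in C'$, and let $z'$ and $z$ be
their blocks. Then $x'\notin W$, so $z'\notin T\cup U$. Suppose that
$z'\notin U[2]$, so that $z\notin U$. If $z\in T$, then $z'\in\cB$ by (T1), and
$z$ is a sea block. If $z\notin T$, then $x\in C$, and $z\in\cB$ by (T2). In
both cases $z$ is not in an island, and $z'\in(\cB\cap\Lambda)[1]$. As
$z'\notin U[2]$, the height of $z'$ must be at least $7$. So $z\notin Z$, and
$x\in C$ by Step~2. But $x'$ is occupied in $\omega$, so $x'\in C$ and hence
$x'\in W$, a contradiction.

We vacate all these sites $x'$. The cluster of the origin is then exactly
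$C'$.

\medskip\noindent\emph{Step 4: the size of $C'$.}

In this step the constants implied by $O(\cdot)$ depend only on $d$. Call a
block \emph{plain} if it is a sea block of $T$, has height at most $5$, and is
not in $U[1]$. In a plain block, $C$ consists of the sites that are long in
$\omega$, by (T3). Similarly, $C'$ consists there of the sites that are long in
$\omega^t$. One inclusion is Step~1. For the other, all sites of $C'$ are long
in $\omega^+$, and $\omega^+=\omega^t$ on the adjacent blocks. Thus (a)
controls both clusters in plain blocks.

The other blocks of $Z$ that meet $C$ or $C'$ lie in $U[1]$, in
$\cB\cap\Lambda$ or in an island of $T$. Their number is $O(b_t+i_t)$. By (T1),
$|A_s-A_t|\leq b_t$ whenever $|s-t|\leq5$. So each of the eleven layers of
height at most $5$ contains $A_t+O(b_t+i_t)$ plain blocks. Only layer $t$ has
changed its thickness, and therefore
\[
 |C'|-|C|=\theta(R'-R)R^{d-1}A_t+O\big(R^d(\epsilon A_t+b_t+i_t)\big).
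\]
Here $i_t\leq\epsilon A_t$, and $b_t\leq\epsilon A_t$ for large $n$. We fix
$\epsilon$, depending only on $d$ and $\theta$, so that the error term is at
most $\frac14\theta R^dA_t$ in absolute value. Since $R'-R$ equals $R$ or
$-R/2$ according to the sign, the lemma follows.
\end{proof}

\subsection{The cost of the repair}

\begin{proof}[Proof of Proposition~\ref{prop:slab}]
Let $\cE_t$ be the event that $|C|\in I$ and $t$ is usable. By Lemmas
\ref{lem:typical} and \ref{lem:usable}, we have
$\sum_t\Prob(\cE_t)\geq\kappa L\sum_{k\in I}c_k$, and at most $KL^{d-1}$ terms
of this sum are non-zero. We can therefore fix a deterministic $t\neq0$ with
\begin{equation}\label{chooset}
 \Prob(\cE_t)\geq\kappa L^{2-d}\sum_{k\in I}c_k .
\end{equation}
For $\bar\omega\in\cE_t$, let $\Phi(\bar\omega)$ be the result of making the
changes of Lemma~\ref{lem:surgery} to those variables of $\bar\omega$ that
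constitute $\omega^t$. The other variables are left as they are. By that lemma
and \eqref{usable}, with suitable $a_1$ and $a_2$, the cluster of the origin in
the new $\omega^t$ has its size in $I_\pm$. Since $\omega^t$ has the law of
$\omega$,
\begin{equation}\label{image}
 \Prob(\Phi(\cE_t))\leq\sum_{j\in I_\pm}c_j .
\end{equation}

We now locate the changes using only $\Phi(\bar\omega)$. Let $\cA'$ be the set
of bad blocks of $\Phi(\bar\omega)$. A fully occupied block violates (a), so
$U\subset\cA'$. The changes are confined to $U[2]$, so $\cA$ and $\cA'$ agree
outside $U[4]$. Since also $U\subset\cA[4]$, we get
$\cA\subset\cA'[4]\subset\cA[12]$, and hence
\[
 \cB\subset\cL(\cA'[4])\subset\cB^+ .
\]
Let $U^*$ be the set of blocks of height at most $6$ within distance $6$ of
$\cL(\cA'[4])\cap\Lambda$. This set is a function of $\Phi(\bar\omega)$. The
first inclusion gives $U[2]\subset U^*$, and the second gives
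$|U^*|\leq13^db_t\leq KL^{d-2}$.

Consequently, $\Phi(\bar\omega)$ determines a set of at most $H=KL^{d-2}$
variables that contains all the changed ones. So each point has at most $2^H$
preimages under $\Phi$. Partition $\cE_t$ according to the finite set of
changed variables. On each part $\Phi$ is injective, and it decreases
probability by at most the factor $(p(1-p))^H$. Summing over the parts, we
obtain
\[
 \Prob(\cE_t)\leq\Big(\frac{2}{p(1-p)}\Big)^H\,\Prob(\Phi(\cE_t)).
\]
Together with \eqref{chooset} and \eqref{image}, this proves the proposition.
Note that the factor $\kappa L^{2-d}$ is at least $e^{-KL^{d-2}}$ for every
$d\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}(i) for $p>p_c$]
Here $f(j)=\log c_j$. Let $k\in[3n/4,5n/4]$. By Lemma~\ref{lem:kesten}, the
function $f(j)+A(j-k)^2/n$ is convex on the integers of $[n/2,2n]$. So it is at
least $f(k)$ throughout one of the two sides of $k$. Let $I$ consist of
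$\lfloor a_1L^{d-1}/2\rfloor$ consecutive integers on that side, starting at
$k$. Then $f\geq f(k)-KL^{d-2}$ on $I$.

Since $|I_\pm|\leq K|I|$, Proposition~\ref{prop:slab} provides a $j\in I_\pm$
with $f(j)\geq f(k)-KL^{d-2}$. This $j$ satisfies
$a_1L^{d-1}/2\leq\pm(j-k)\leq2a_2L^{d-1}$. Hence Lemma~\ref{lem:moves} applies
with $M=a_1L^{d-1}/2$, $b=4a_2/a_1$ and $H=KL^{d-2}$. It gives
$|f(n+1)-f(n)|\leq K/L$.
\end{proof}

\section{Proofs of the two-pattern theorems and of optimality}\label{sec:two}

We now return to \eqref{exchange}. If $D$ is large, every factor in the product
exceeds $1$ by a definite amount. This is incompatible with the slow variation
of $u_n$ that we have just proved.

\begin{proof}[Proof of Theorem~\ref{thm:two}(i)]
Interchanging $P$ and $P'$ replaces $D$ by $-D/\gamma$, so it suffices to bound
$\Prob_n(D\geq t)$. We may assume $t\leq n$, since otherwise the event is
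empty. Let
\[
 m=\Big\lfloor\frac{t}{2(1+\gamma)(1+|\delta|)}\Big\rfloor .
\]
Then $m\geq\kappa t$ and $m|\delta|\leq n/2$. On $\{D\geq t\}$, for
$0\leq k<m$,
\[
 \frac{N_P-k}{\gamma(N_{P'}+k+1)}\geq1+\frac{t-(1+\gamma)m}{2\gamma n}
 \geq e^{\kappa t/n}.
\]
By \eqref{exchange} and Theorem~\ref{thm:ratio}(i),
\[
 \Prob_n(D\geq t)\leq e^{-\kappa mt/n}\,\frac{u_{n+m\delta}}{u_n}
 \leq\exp\Big(-\frac mn(\kappa t-Ks_n)\Big).
\]
This is at most $e^{-\kappa t^2/n}$ once $t$ exceeds a large multiple of $s_n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:two}(ii) and \ref{thm:ratio}(ii)]
Let $p>p_c$ and fix an integer $\delta\geq1$. By \eqref{stretched}, there is an
integer $\lambda$ such that for all large $N$,
\[
 \sum_{n=N}^{\lambda N-1}\big(f(n)-f(n+\delta)\big)
 =\sum_{i=0}^{\delta-1}\big(f(N+i)-f(\lambda N+i)\big)\geq N^{1-1/d}.
\]
Each term on the left is at most $KN^{-1/d}$, by Theorem~\ref{thm:ratio}(i). So
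at least $\kappa N$ of the terms exceed $\kappa N^{-1/d}$. It follows that
\begin{equation}\label{drop}
 c_{n+\delta}/c_n\leq1-\kappa n^{-1/d}
\end{equation}
on a set of positive lower density. The case $\delta=1$ is
Theorem~\ref{thm:ratio}(ii).

For Theorem~\ref{thm:two}(ii) we may assume that $\delta=c_{P'}-c_P>0$. Let $n$
be large and satisfy \eqref{drop}. By \eqref{exchange} with $m=1$ and by
\eqref{pattern},
\[
 \kappa n^{-1/d}\leq\E_n\Big[1-\frac{N_P}{\gamma(N_{P'}+1)}\Big]
 =\E_n\Big[\frac{\gamma-D}{\gamma(N_{P'}+1)}\Big]
 \leq\frac Kn\big(1+\E_n|D|\big)+e^{-an}.
\]
Thus $\E_n|D|\geq\kappa s_n$. Part (i) gives $\E_n[D^2]\leq Ks_n^2$, and the
Paley--Zygmund inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The ratio of the tails is a weighted average of the ratios $c_{k+1}/c_k$ with
$k\geq n$. So the first two statements follow from
Theorem~\ref{thm:ratio}(i). For the last, define
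$n_{j+1}=n_j+\lfloor xn_j^{1/d}\rfloor$, starting from a large $n_0$. Then
$j=O(n_j^{1-1/d})$. If $c_{n_{j+1}}/c_{n_j}$ tended to $1$, we would have
$\log c_{n_j}=o(n_j^{1-1/d})$, contrary to \eqref{stretched}.
\end{proof}

The law of large numbers needs only a standard block argument, of the kind used
in \cite{KZ90,Pisz96}.

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
We use the blocks of Section~\ref{sec:sup}, now with an arbitrarily small
$\epsilon>0$ and with $R$ a multiple of $4(r+2)$. Each block is then a union of
cubes $x+\overline Q$ with $x\in V$. Let $n_z$ be the number of these cubes in
$B_z$ for which $\omega$ agrees with $P$ on $x+Q$ and all sites of
$x+\partial Q$ are long. Call $z$ \emph{typical} if it is regular in $\omega$
and $|n_z-\theta\rho\gamma_PR^d|\leq\epsilon R^d$.

The probability that $\omega$ agrees with $P$ on $Q$ and that $\partial Q$ lies
in an infinite cluster equals $(r+2)^d\theta\rho\gamma_P$. So, by the ergodic
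theorem, a block is typical with probability tending to $1$ as $R\to\infty$.
Typicality has bounded range of dependence. Therefore, for $R$ large, the
probability that some connected set of $j$ blocks containing $0$ has at least
$\epsilon j$ atypical blocks is at most $e^{-j}$, for every $j$.

If $|C|=n$, the set $X$ of blocks that meet $C$ is connected, contains $0$, and
has at least $n/R^d$ elements. Outside an event of probability
$2e^{-n/R^d}$, at most $\epsilon|X|$ of its blocks are atypical. For large $n$,
the sites of $C$ in a typical block $z\in X$ are exactly the long sites, so
this block contributes $n_z$ to $N_P$. Summing over $X$, we find
\[
 n=(\theta+O(\epsilon))R^d|X|,\qquad
 N_P=(\theta\rho\gamma_P+O(\epsilon))R^d|X|,
\]
with implied constants independent of $R$ and $\epsilon$. Hence
$N_P/n=\rho\gamma_P+O(\epsilon)$. Since $c_n=e^{-o(n)}$, the exceptional event
is exponentially unlikely under $\Prob_n$ as well.
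\end{proof}

\end{document}
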